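# A Short Correctness Proof for Deterministic Automata for the (F,G)-fragment of LTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Křetínský and Esparza translate the (**F**,**G**)-fragment of LTL directly into deterministic Muller automata. Their acceptance condition asks for a set of temporal subformulae that passes certain checks. The known correctness arguments for conditions of this kind extract such a set from the input word and treat soundness and completeness separately. We observe that there is a largest set passing the checks, and that it depends only on the letters read infinitely often. One structural induction then gives both directions at once. The proof is self-contained and concerns the unmodified automaton. It also yields deterministic parity automata with $2^{\mathcal O(2^n)}$ states for formulae of length $n$.

## 1 Introduction

Reactive synthesis and probabilistic model checking commonly work with specifications given as deterministic $\omega$-automata. For linear temporal logic (LTL), these were long obtained by applying Safra's determinization [Saf88] to a Büchi automaton. Křetínský and Esparza [KE12] showed that this step is unnecessary for formulae built from **F** and **G**. A state of their automaton consists of the formula still to be satisfied and the current letter. A run is accepting if some set of temporal subformulae, the *commitments*, can be justified by the recurring states and suffices to satisfy them.

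The approach was extended to larger fragments [KL13, BBKS13] and then to all of LTL [EK14]. Its logical content was isolated in the Master Theorem of [EKS18] and in the normalization proof of [ERS24], which are the simplest general treatments we know. Both share the plan of [KE12]. One takes the set of subformulae that hold in the limit on the given word and shows that it passes the checks. A second argument shows that every set passing the checks is contained in it.

In this paper we show that the main theorem of [KE12] can be proved without this plan. The checks are monotone, so the union of all sets that pass them passes them too. This union is defined without reference to the semantics of LTL. By maximality, a formula belongs to it *if and only if* the formula passes its check. This equivalence has the same shape as the semantics of **F** and **G**, and the theorem follows by comparing the two.

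The ingredients are classical. The maximality argument is the one behind the Knaster–Tarski theorem [Tar55]. The fact that **F** and **G** ultimately see only the set of recurring letters goes back at least to Sistla and Clarke [SC85]. The automaton, its acceptance condition and its local correctness are from [KE12]. Our contribution is the proof in Section 4.1, which assumes none of these results. Sections 5–7 derive the other acceptance conditions and the size bounds, and Section 8 compares the proofs.

## 2 Linear Temporal Logic

We fix the notation for the fragment.

**Definition 1 (Syntax and semantics).** *Let $Ap$ be a finite set of atomic propositions and $\Sigma=2^{Ap}$. Formulae are generated by*

$$\varphi ::= a \mid \neg a \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \mathbf F\varphi \mid \mathbf G\varphi \qquad (a\in Ap).$$

*For a word $w=w[0]w[1]\cdots\in\Sigma^\omega$, write $w_n=w[n]w[n+1]\cdots$. The literals $a$ and $\neg a$ are evaluated in the letter $w[0]$, the Boolean connectives are standard, and*

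$$w\models\mathbf F\psi \iff \exists m\ge 0: w_m\models\psi, \qquad\quad w\models\mathbf G\psi \iff \forall m\ge 0: w_m\models\psi .$$

We also use the auxiliary operator $\mathbf X$, where $w\models\mathbf X\psi$ means $w_1\models\psi$. The *unfolding* $\mathfrak U$ leaves literals unchanged, commutes with $\wedge$ and $\vee$, and satisfies

$$\mathfrak U(\mathbf F\psi)=\mathfrak U(\psi)\vee\mathbf{XF}\psi,\qquad\quad \mathfrak U(\mathbf G\psi)=\mathfrak U(\psi)\wedge\mathbf{XG}\psi .$$

These rules just separate the case $m=0$ from $m\geq1$ in Definition 1. Hence $\psi$ and $\mathfrak U(\psi)$ hold on the same words.

## 3 Deterministic Automaton for the (F,G)-fragment

Fix a formula $\varphi$. Let $\mathbb F$ and $\mathbb G$ be the sets of its subformulae that begin with $\mathbf F$ and $\mathbf G$, respectively, and let $\mathbb T=\mathbb F\cup\mathbb G$. Let $\mathrm{states}(\varphi)$ be the finite set of positive Boolean functions, constants included, whose variables are the literals and the formulae $\mathbf X\tau$ with $\tau\in\mathbb T$. Such a function is evaluated on a word by evaluating its variables on that word.

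For $\chi\in\mathrm{states}(\varphi)$ and $\alpha\in\Sigma$, define $\mathrm{succ}(\chi,\alpha)$ by a simultaneous substitution in $\chi$: each literal is replaced by its truth value in $\alpha$, and each $\mathbf X\tau$ by $\mathfrak U(\tau)$. (In [KE12] this is written as three steps: evaluate the literals, delete the $\mathbf X$'s, unfold.)

**Definition 2 ([KE12]).** *The automaton $\mathcal A(\varphi)$ has the states $Q=\{i\}\cup(\mathrm{states}(\varphi)\times\Sigma)$, the initial state $i$, and the transitions*

$$\delta(i,\beta)=\langle\mathfrak U(\varphi),\beta\rangle,\qquad\quad \delta(\langle\chi,\alpha\rangle,\beta)=\langle\mathrm{succ}(\chi,\alpha),\beta\rangle .$$

The run on $w$ is therefore $i\,q_0q_1\cdots$, where

$$q_n=\langle\chi_n,w[n]\rangle,\qquad \chi_0=\mathfrak U(\varphi),\qquad \chi_{n+1}=\mathrm{succ}(\chi_n,w[n]).$$

*Example 3.* Let $\varphi=\mathbf G(a\vee\mathbf Fb)$. The run on $\{a\}^\omega$ stays in $\langle(a\vee b\vee\mathbf{XF}b)\wedge\mathbf X\varphi,\{a\}\rangle$. The run on $\emptyset\{a\}^\omega$ ends up in $\langle(b\vee\mathbf{XF}b)\wedge\mathbf X\varphi,\{a\}\rangle$, which records that a $b$ is still owed. Only the first run should be accepting.

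## 4 Muller Acceptance Condition

Every subformula $\psi$ of $\varphi$ is a positive Boolean combination of literals and elements of $\mathbb T$, the latter being treated as variables. Let $I\subseteq\mathbb T$ and $\alpha\in\Sigma$.

- We write $I\models_\alpha\psi$ if $\psi$ is true when literals are evaluated in $\alpha$ and each $\tau\in\mathbb T$ is true exactly if $\tau\in I$.
- For $\chi\in\mathrm{states}(\varphi)$, we write $\mathbf XI\models_\alpha\chi$ if $\chi$ is true when literals are evaluated in $\alpha$ and each $\mathbf X\tau$ is true exactly if $\tau\in I$.

By positivity, both relations are *monotone*: they remain true when $I$ is enlarged. For the same reason they agree with the definition in [KE12], which leaves the variables outside $I$ unassigned and asks for a tautology.

**Definition 4 (Muller acceptance, [KE12]).** *A set $M\subseteq Q\setminus\{i\}$ is accepting if there is $I\subseteq\mathbb T$ such that*

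1. *$\mathbf XI\models_\alpha\chi$ for all $\langle\chi,\alpha\rangle\in M$;*
2. *if $\mathbf F\psi\in I$, then $I\models_\alpha\psi$ for some $\langle\chi,\alpha\rangle\in M$;*
3. *if $\mathbf G\psi\in I$, then $I\models_\alpha\psi$ for all $\langle\chi,\alpha\rangle\in M$.*

*The Muller condition $\mathcal M(\varphi)$ consists of the accepting sets. A word is accepted if the set of states that its run visits infinitely often belongs to $\mathcal M(\varphi)$.*

### 4.1 Correctness

We prove the main theorem of [KE12], stated there as Theorem 8.

**Theorem 5.** *For every formula $\varphi$ and every word $w$, the automaton $\mathcal A(\varphi)$ with the condition $\mathcal M(\varphi)$ accepts $w$ if and only if $w\models\varphi$.*

The first step is the usual invariant of the transition function.

**Proposition 6 (Local correctness).** *For every $n$, we have $w\models\varphi$ if and only if $w_n\models\chi_n$.*

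*Proof.* For $n=0$ this is the equivalence of $\varphi$ and $\mathfrak U(\varphi)$. Each variable of $\chi_n$ has the same truth value on $w_n$ as its replacement in $\mathrm{succ}(\chi_n,w[n])$ has on $w_{n+1}$. Hence $w_n\models\chi_n$ if and only if $w_{n+1}\models\chi_{n+1}$. □

Next we remove the quantifier over $I$ from Definition 4. Given a set of letters $S\subseteq\Sigma$, say that

- $I$ *supports* $\mathbf F\psi$ if $I\models_\alpha\psi$ for some $\alpha\in S$;
- $I$ *supports* $\mathbf G\psi$ if $I\models_\alpha\psi$ for all $\alpha\in S$.

Support is monotone in $I$. Call $I$ *self-supporting* if it supports each of its elements. When $S$ is the set of letters occurring in the states of $M$, this is exactly what conditions 2 and 3 require. Let $J(S)$ be the union of all self-supporting subsets of $\mathbb T$.

**Lemma 7.** *A formula $\tau\in\mathbb T$ belongs to $J=J(S)$ if and only if $J$ supports $\tau$. In particular, $J$ is the largest self-supporting set.*

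*Proof.* If $\tau\in J$, then some subset of $J$ supports $\tau$, and so does $J$. Thus $J$ is self-supporting. If $J$ supports $\tau$, then $J\cup\{\tau\}$ is self-supporting as well, so it is contained in $J$. □

Condition 1 is also monotone in $I$. Hence **$M$ is accepting if and only if condition 1 holds for $I=J(S)$**, where $S$ is the set of letters of $M$. It remains to see what this set says about a word.

**Proposition 8 (Limit correctness).** *Suppose that for every $n\ge N$ the set of letters occurring in $w_n$ is $S$, and let $J=J(S)$. Then for every subformula $\psi$ of $\varphi$ and every $n\ge N$,*

$$w_n\models\psi \iff J\models_{w[n]}\psi. \tag{1}$$

*Consequently, for every $n\ge N$,*

$$w\models\varphi \iff \mathbf XJ\models_{w[n]}\chi_n. \tag{2}$$

*Proof.* We prove (1) by induction on $\psi$, for all $n\geq N$ at once. Literals and Boolean connectives are evaluated in the same way on both sides. For $\mathbf F\psi$ we have

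$$\begin{aligned}
w_n\models\mathbf F\psi
&\iff \exists m\ge n: J\models_{w[m]}\psi &&\text{(induction hypothesis)}\\
&\iff \exists \alpha\in S: J\models_\alpha\psi &&\text{(the letters of $w_n$ form $S$)}\\
&\iff \mathbf F\psi\in J &&\text{(Lemma 7),}
\end{aligned}$$

and the last line is the definition of $J\models_{w[n]}\mathbf F\psi$. For $\mathbf G\psi$, replace $\exists$ by $\forall$.

By (1) at position $n+1$, a variable $\mathbf X\tau$ is true on $w_n$ exactly if $\tau\in J$. So the right-hand side of (2) says that $w_n\models\chi_n$, and Proposition 6 applies. □

*Proof (of Theorem 5).* Let $M$ be the set of states visited infinitely often, and $S$ the set of its letters. As $Q$ is finite, there is $N$ such that $\{q_m\mid m\ge n\}=M$ for every $n\ge N$. Thus Proposition 8 applies. We have seen that $M$ is accepting if and only if $\mathbf XJ(S)\models_{w[n]}\chi_n$ for all $n\ge N$. By (2), this holds if and only if $w\models\varphi$. □

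*Example 9.* Both runs of Example 3 have $S=\{\{a\}\}$. No set supports $\mathbf Fb$ and every set supports $\varphi$, so $J(S)=\{\varphi\}$. With $a$ and $\mathbf X\varphi$ true and $b$ and $\mathbf{XF}b$ false, the recurring state of the first run evaluates to true and that of the second to false.

## 5 Generalized Rabin Condition

The compact form of the condition given in [KE12] is a restatement of Definition 4. A Rabin pair $(B,R)$ requires that $B$ be visited finitely often and $R$ infinitely often. For $I\subseteq\mathbb T$ and $\mathbf F\psi\in I$, put

$$\begin{aligned}
B_I&=\{\langle\chi,\alpha\rangle \mid \mathbf XI\not\models_\alpha\chi,\ \text{ or } I\not\models_\alpha\xi \text{ for some } \mathbf G\xi\in I\},\\
R_{I,\mathbf F\psi}&=\{\langle\chi,\alpha\rangle\mid I\models_\alpha\psi\}.
\end{aligned}$$

**Corollary 10.** *The automaton $\mathcal A(\varphi)$ recognizes the models of $\varphi$ under the condition*

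$$\bigvee_{I\subseteq\mathbb T}\Big((B_I,Q)\wedge\bigwedge_{f\in I\cap\mathbb F}(\emptyset,R_{I,f})\Big).$$

*Proof.* Conditions 1 and 3 say that $M$ avoids $B_I$. Condition 2 says that $M$ meets every $R_{I,f}$. Apply Theorem 5. □

## 6 Rabin Condition

The Rabin automaton of [KE12] is obtained by the standard degeneralization. For each $I$ with $I\cap\mathbb F\ne\emptyset$, add a pointer that cycles through $I\cap\mathbb F$ and advances from $f$ whenever the current state is in $R_{I,f}$. It advances infinitely often exactly if all the sets $R_{I,f}$ are visited infinitely often. Each disjunct of Corollary 10 thus becomes one Rabin pair. This gives $2^{|\mathbb T|}$ pairs and multiplies the number of states by $\prod_{I\subseteq\mathbb T}\max(1,|I\cap\mathbb F|)$.

Equivalence (2) offers another route. Once $S$ is known, any single sufficiently late state decides acceptance. The set $S$ can be tracked by a latest appearance record [GH82] over the alphabet.

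We run $\mathcal A(\varphi)$ together with a list of all letters of $\Sigma$, initially in a fixed order. On reading a letter, we store its position $h\in\{1,\dots,|\Sigma|\}$ in the list and move it to the front. Let $H$ be the set of the first $h$ letters of the list, and let $\langle\chi,\alpha\rangle$ be the new state of $\mathcal A(\varphi)$. The combined state has priority $2h$ if $\mathbf XJ(H)\models_\alpha\chi$, and $2h-1$ otherwise. The initial state has priority 1. A run is accepting if the largest priority occurring infinitely often is even.

**Corollary 11.** *This deterministic parity automaton recognizes the models of $\varphi$. Its condition is a Rabin condition with $|\Sigma|$ pairs.*

*Proof.* Let $S$ be the set of letters occurring infinitely often in $w$. From some point on, only letters of $S$ are read and they fill the first $|S|$ positions of the list, so $h\le|S|$. The letter at position $|S|$ stays there until it is read, which eventually happens. Hence $h=|S|$ infinitely often.

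At these moments $H=S$, so by (2) the priority is $2|S|$ if $w\models\varphi$, and $2|S|-1$ otherwise. All other priorities from that point on are at most $2|S|-2$. The Rabin pairs are (priority $>2h$, priority $=2h$) for $1\le h\le|\Sigma|$. □

## 7 Complexity

Let $n$ now denote the length of $\varphi$, let $Ap$ consist of the $k$ propositions occurring in $\varphi$, and let $t=|\mathbb T|\le n$.

Every value of $\mathrm{succ}$ is determined by a Boolean function of the $t$ variables $\mathbf X\tau$. Hence $\mathcal A(\varphi)$ has at most

$$1+(2^{2^t}+1)\cdot 2^k\in 2^{\mathcal O(2^n)}$$

reachable states. The condition of Corollary 10 has at most $2^n$ disjuncts, each with at most $n$ conjuncts. Degeneralization gives a Rabin automaton with $2^{\mathcal O(2^n\log n)}$ states and at most $2^n$ pairs. These are the bounds of [KE12].

Corollary 11 instead multiplies the number of states by at most $(2^k)!\cdot2^k\le 2^{k2^k+k}$. The formula contains at least $k$ literals and $k-1$ binary connectives, so $k2^k\le2^{2k-1}\le2^n$. We obtain a parity automaton, and hence a Rabin automaton, with $2^{\mathcal O(2^n)}$ states and at most $2^n$ pairs. This removes the factor $\log n$ from the exponent. The gain concerns the worst case in terms of $n$; on particular formulae the degeneralized automaton can be much smaller.

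## 8 Discussion of Earlier Proofs

Local correctness is common to our proof and the earlier ones. The difference lies in the treatment of the limit.

In [KE12] the witness is the set of all $\tau\in\mathbb T$ that hold on almost all suffixes of $w$. Completeness (Proposition 10 there) selects a recurring satisfying assignment for each state by a pigeonhole argument, and then verifies the three conditions in turn. Soundness (Lemma 11 and Proposition 12 there) needs a further argument, a descent through violated commitments.

The Master Theorem [EKS18] uses two sets of commitments, a stabilization lemma and two transformations of formulae. The proof in [ERS24] works with a basis of limit formulae and takes as its witness those that are true of the word. Both cover all of LTL, which our proof does not, and part of their machinery disappears on the fragment. Even after specializing them to **F** and **G** and streamlining, however, three facts have to be established:

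1. the truth values of the temporal subformulae stabilize along $w$;
2. the formulae that are ultimately true pass the checks;
3. every set that passes the checks contains only such formulae.

None of these is a step of Section 4.1. Their place is taken by Lemma 7, which does not mention words, and by the three-line equivalence in Proposition 8. All three facts follow afterwards from (1) and Lemma 7, which also show that $J(S)$ is the witness of [KE12].

The rewrite rules collected in [MS17] give another short route for formulae that begin with $\mathbf{FG}$ or $\mathbf{GF}$. They pass through conjunctive and disjunctive normal forms, and they do not address the condition $\mathcal M(\varphi)$.

## 9 Conclusions

We have proved the correctness of the automata of [KE12] by replacing the guessed set of commitments with the largest self-supporting one. Maximality turns the checks into equivalences, so soundness and completeness become a single computation. The proof also shows that the recurring letters and any one recurring state determine acceptance, which leads directly to a parity automaton.

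The argument relies on **F** and **G** being insensitive to the order of the recurring letters. This fails for the until operator, and we make no claim beyond the fragment.
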